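\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\Sp}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\op}[1]{|#1|_{\mathrm{op}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\title[Weak-type spaces for matrix weights]{Weak-type spaces and sharp weak-type bounds for matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
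We define the weak-type space $L^{p,\infty}(W)$ of a matrix weight, in which the weight acts as a measure. For every $1\le p<\infty$ we prove that the maximal operator, or a single Riesz transform, maps $L^p(W)$ into this space if and only if $W\in A_p$. We find the sharp dependence on $[W]_{A_p}$ for all $p$, for the maximal operator and for Calder\'on-Zygmund operators; at the endpoint it is $[W]_{A_1}^3$. We also show that Sawyer's mixed inequality fails for matrix $A_1$ weights, but holds if $W^{1+\varepsilon}\in A_1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about weak-type inequalities in which a matrix weight plays the role of a measure. We start from the scalar theory. For $1\le p<\infty$, Muckenhoupt~\cite{Mu} proved that the Hardy-Littlewood maximal operator $T=M$ satisfies
\begin{equation}\label{eq:scalar}
 w(\{x:|Tf(x)|>t\})\le \frac{C^p}{t^p}\int_{\R^d}|f|^pw\,dx
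\end{equation}
if and only if $w\in A_p$. Hunt, Muckenhoupt and Wheeden~\cite{HMW} proved the same for the Hilbert transform $H$, and the $A_p$ condition is sufficient for every Calder\'on-Zygmund operator (CZO). For $M$ the best $C$ is comparable to $[w]_{A_p}^{1/p}$. For CZOs the sharp bound is $[w]_{A_p}$ when $p>1$ \cite{HL}, and $[w]_{A_1}\log(e+[w]_{A_1})$ when $p=1$ \cite{LeOP,LNO}.

Now let $W$ be a matrix weight, that is, a locally integrable function on $\R^d$ whose values are positive definite $n\times n$ matrices. For $0<p<\infty$ and $f:\R^d\to\C^n$ put $\|f\|_{L^p(W)}=\|W^{1/p}f\|_{L^p}$. The matrix $A_p$ classes are defined \cite{R,FR} by the finiteness of
\begin{align*}
 [W]_{A_p}&=\sup_Q\frac1{|Q|}\int_Q\Big(\frac1{|Q|}\int_Q\op{W^{1/p}(x)W^{-1/p}(y)}^{p'}dy\Big)^{p/p'}dx,\qquad p>1,\\
 [W]_{A_1}&=\sup_Q\,\esssup_{y\in Q}\frac1{|Q|}\int_Q\op{W(x)W^{-1}(y)}\,dx .
\end{align*}
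The strong-type theory, $p>1$, is well understood; see \cite{TV,CG,G}. The Christ-Goldberg maximal operator has norm $\lesssim[W]_{A_p}^{1/(p-1)}$ \cite{IM,CL}, and a CZO has norm $\lesssim[W]_{A_p}^{1/(p-1)+1/p'}$ \cite{NPTV,CIM}. The second exponent was shown to be sharp in \cite{DPTV} for $p=2$ and in \cite{JQWX,BYY1} for all $p$.

Inequality \eqref{eq:scalar} has been missing from this theory. Cruz-Uribe, Isralowitz, Moen, Pott and Rivera-R\'{\i}os~\cite{CIMPR} pointed out that it was not clear what $L^{p,\infty}(W)$ should be. They estimated instead the unweighted norm $\|W^{1/p}Tf\|_{L^{p,\infty}}$ for $p=1$, following Muckenhoupt and Wheeden~\cite{MW}. The sharp exponents in these \emph{multiplier} inequalities are now known for all $p$: they are $\min\{\frac2p,\frac1{p-1}\}$ for the maximal operator, and this number plus $\frac1{p'}$ for CZOs \cite{CIMPR,CS,LLOR1,LLOR2,BYY2,CL}. But the multiplier inequality does not reduce to \eqref{eq:scalar} when $n=1$, and it does not characterize $A_1$ \cite{MW}. A different substitute is due to Nieraeth~\cite{N}, who characterized $A_p$ by a weak-type functional of a set-valued maximal operator. Her functional tests against constant vectors. It therefore vanishes on any vector-valued function whose direction is not constant on a set of positive measure, and so it cannot control $Tf$.

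Our definition rests on the layer-cake formula $W(x)=\int_0^\infty P_s(x)\,ds$, where
\[
 P_s(x)=\chi_{(s,\infty)}(W(x))
\]
is the spectral projection. We define the distribution function of $f$ with respect to $W$ as the Lebesgue measure
\[
 d_W(f,t)=\big|\{(x,s)\in\R^d\times(0,\infty):|P_s(x)f(x)|>t\}\big|,
\]
and we let $\|f\|_{L^{p,q}(W)}$ be the $L^{p,q}$ quasi-norm of $(x,s)\mapsto|P_s(x)f(x)|$. In particular,
\[
 \|f\|_{L^{p,\infty}(W)}=\sup_{t>0}t\,d_W(f,t)^{1/p}.
\]
In the same way, $\|Mf\|_{L^{p,q}(W)}$ denotes the $L^{p,q}$ quasi-norm of
\begin{equation}\label{eq:M}
 (x,s)\longmapsto\sup_{Q\ni x}\frac1{|Q|}\int_Q|P_s(x)f(y)|\,dy .
\end{equation}
If $n=1$, then $d_w(f,t)=w(\{|f|>t\})$. If $q=p$, we recover $L^p(W)$ and the norm of the Christ-Goldberg maximal function. The definition is forced by real interpolation of the standard spaces: by Lemma~\ref{lem:dist},
\begin{equation}\label{eq:interp}
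 L^{p,q}(W)=(L^{p_0}(W),L^{p_1}(W))_{\vartheta,q},\qquad \frac1p=\frac{1-\vartheta}{p_0}+\frac\vartheta{p_1},
\end{equation}
whenever $0<p_0<p<p_1<\infty$ and $0<q\le\infty$.

Our first result is the matrix form of the weak-type theorems of \cite{Mu,HMW}, including the endpoint.

\begin{theorem}\label{thm:char}
Let $1\le p<\infty$ and let $W$ be a matrix weight. The following are equivalent:
\begin{enumerate}
\item[(a)] $W\in A_p$;
\item[(b)] $M:L^p(W)\to L^{p,\infty}(W)$;
\item[(c)] $T:L^p(W)\to L^{p,\infty}(W)$ for every CZO $T$;
\item[(d)] $R_j:L^p(W)\to L^{p,\infty}(W)$ for one Riesz transform $R_j$ (for $H$, if $d=1$).
\end{enumerate}
\end{theorem}

The next two results give the sharp constants. Put
\[
 \kappa_p=\min\Big\{\frac3p,\frac1{p-1}\Big\},\qquad\text{so that }\kappa_1=3 .
\]

\begin{theorem}\label{thm:upper}
Let $1\le p<\infty$, let $W\in A_p$, and let $T$ be a CZO. Then
\[
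 \|Mf\|_{L^{p,\infty}(W)}\lesssim[W]_{A_p}^{\kappa_p}\|f\|_{L^p(W)},\qquad
 \|Tf\|_{L^{p,\infty}(W)}\lesssim[W]_{A_p}^{\kappa_p+\frac1{p'}}\|f\|_{L^p(W)} .
\]
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $d=1$, $1\le p<\infty$ and $N\ge1$. Then
\begin{align*}
 \sup_{[W]_{A_p}\le N}\|M\|_{L^p(W)\to L^{p,\infty}(W)}&\approx N^{\kappa_p}&&\text{if }n\ge2,\\
 \sup_{[W]_{A_p}\le N}\|H\|_{L^p(W)\to L^{p,\infty}(W)}&\approx N^{\kappa_p+\frac1{p'}}&&\text{if }n\ge3,\text{ or if }n=2\text{ and }p=1 .
\end{align*}
\end{theorem}

So the scalar endpoint constants $[w]_{A_1}$ and $[w]_{A_1}\log(e+[w]_{A_1})$ both become $[W]_{A_1}^3$ as soon as $n=2$. The weak-type exponents are smaller than the strong-type ones exactly when $p<3/2$.

\begin{remark}
The norm of $L^p(W)$ for a single $p$ does not determine $L^{p,\infty}(W)$ up to equivalence. A small rotation of the eigenvectors preserves the former up to a constant, but causes one component of $f$ to be measured with the eigenvalue of another. This is the source of the third power. We have not determined the sharp exponent for $H$ when $n=2$ and $p>1$.
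\end{remark}

\begin{remark}
The usual consequences of \eqref{eq:scalar} now become available. For instance, Kolmogorov's inequality gives, for $W\in A_1$, $0<r<1$ and measurable $E$,
\[
 \int_E|W^{1/r}Tf|^r\,dx\lesssim_r\Big(\int_E\op{W}\,dx\Big)^{1-r}\big([W]_{A_1}^3\|f\|_{L^1(W)}\big)^r .
\]
\end{remark}

Our last result concerns two weights. Sawyer~\cite{S} proved that
\[
 \|v^{-1}T(fv)\|_{L^{1,\infty}(vw)}\le C\|f\|_{L^1(vw)}
\]
for $T=M$, $d=1$ and $w,v\in A_1$, and conjectured the same for $H$. Cruz-Uribe, Martell and P\'erez~\cite{CMP} proved it for all CZOs and conjectured that $v\in A_\infty$ is enough; Li, Ombrosi and P\'erez~\cite{LiOP} confirmed this. The question can now be asked for matrix weights. (The product $vW$ need not be locally integrable, but our definitions do not require this.)

\begin{theorem}\label{thm:sawyer}
{\rm(a)} Let $T$ be a CZO or $M$. If $W^{1+\varepsilon}\in A_1$ for some $\varepsilon>0$, and $v$ is a scalar $A_\infty$ weight, then
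\begin{equation}\label{eq:sawyer}
 \|v^{-1}T(fv)\|_{L^{1,\infty}(vW)}\le C\|f\|_{L^1(vW)} .
\end{equation}

{\rm(b)} There are a $2\times2$ weight $W\in A_1$ and a scalar weight $v\in A_1$ on $\R$ for which \eqref{eq:sawyer} fails, both for $H$ and for $M$.
\end{theorem}

Every scalar $A_1$ weight satisfies the hypothesis of (a), so (a) contains the theorem of \cite{LiOP} just quoted. That matrix Muckenhoupt conditions need not self-improve was discovered by Bownik~\cite{Bo}.

Section~\ref{sec:prelim} collects facts about eigenvalues, reducing matrices and sparse families. Theorems~\ref{thm:char} and~\ref{thm:upper} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}, and Theorem~\ref{thm:sawyer} in Section~\ref{sec:sawyer}.

A CZO is an $L^2$-bounded operator with a standard Dini kernel, acting on each component. We apply it to bounded functions of compact support, which are dense in $L^p(W)$. We write $g(E)=\int_Eg$, $\av g_Q=g(Q)/|Q|$ and $\av g_{r,Q}=\av{|g|^r}_Q^{1/r}$, with the essential supremum if $r=\infty$ and the operator norm if $g$ is a matrix. The Hermitian inner product is $e\cdot z$. Unless we say otherwise, the constants in $\lesssim$ and $\approx$ depend only on $d$, $n$, $p$ and the CZO.

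\section{Preliminaries}\label{sec:prelim}

For a positive definite matrix $A$, let $\alpha_1(A)\le\dots\le\alpha_n(A)$ be its eigenvalues. Fix a corresponding orthonormal eigenbasis, and let $\Pi_i(A)$ be the orthogonal projection onto the span of the eigenvectors with indices $i,\dots,n$. Then
\begin{equation}\label{eq:flag}
 \max_i\alpha_i(A)|\Pi_i(A)e|\le|Ae|\le\sum_i\alpha_i(A)|\Pi_i(A)e| .
\end{equation}
If $B$ is also positive definite, the min-max principle gives
\begin{equation}\label{eq:minmax}
 \alpha_i(A)\le\op{AB^{-1}}\,\alpha_i(B).
\end{equation}
For a matrix weight we choose the eigenbasis $\xi_1(x),\dots,\xi_n(x)$ measurably, and write
\[
 \lambda_i(x)=\alpha_i(W(x)),\qquad\Pi_i(x)=\Pi_i(W(x)),\qquad f_i=f\cdot\xi_i .
\]
For a matrix function $B$ let $M^Bf(x)=\sup_{Q\ni x}\av{|B(x)f|}_Q$, where $x$ is held fixed in the average. Thus $M^{W^{1/p}}f$ is the Christ-Goldberg maximal function of $W^{1/p}f$.

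\begin{lemma}\label{lem:dist}
For all $t>0$,
\begin{equation}\label{eq:dist}
 \max_i\lambda_i(\{|\Pi_if|>t\})\le d_W(f,t)\le\sum_i\lambda_i(\{|\Pi_if|>t\}).
\end{equation}
The same holds for the distribution function of \eqref{eq:M}, with $M^{\Pi_i}f$ in place of $|\Pi_if|$. For $0<p<\infty$ we have $\|f\|_{L^{p,p}(W)}\approx\|f\|_{L^p(W)}$ and $\|Mf\|_{L^{p,p}(W)}\approx\|M^{W^{1/p}}f\|_{L^p}$, and \eqref{eq:interp} holds.
\end{lemma}

\begin{proof}
With $\lambda_0=0$, we have $P_s=\Pi_i$ for $\lambda_{i-1}\le s<\lambda_i$, and $P_s=0$ for $s\ge\lambda_n$. Since $|\Pi_if|$ is nonincreasing in $i$, the set $\{s:|P_s(x)f(x)|>t\}$ has length $\max_i\lambda_i(x)\chi_{\{|\Pi_if|>t\}}(x)$. This proves \eqref{eq:dist}, and \eqref{eq:M} is treated in the same way. The statements for $q=p$ follow from \eqref{eq:flag} with $A=W^{1/p}(x)$.

Finally, $|f_i|\le|\Pi_if|\le\sum_{j\ge i}|f_j|$, and $\lambda_i\le\lambda_j$ for $j\ge i$. So the single map $f\mapsto(f_i)_i$ identifies $L^{p,q}(W)$ with $\bigoplus_iL^{p,q}(\lambda_i)$ for all $p$ and $q$, and \eqref{eq:interp} follows from the scalar case \cite[Theorem~5.3.1]{BL}.
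\end{proof}

From now on $1\le p<\infty$. By John's theorem, every norm on $\C^n$ is equivalent to $|A\,\cdot|$ for some positive definite $A$, called a reducing matrix \cite{G,FR}. We define positive definite $\W_Q$ and, provided $W^{-1/p}\in L^{p'}(Q)$, also $\V_Q$ by
\[
 |\W_Qe|\approx\av{W^{1/p}e}_{p,Q},\qquad|\V_Q^{-1}e|\approx\av{W^{-1/p}e}_{p',Q}.
\]
Applying this to the columns of $B$ and of $B^*$, we get for every matrix $B$
\begin{equation}\label{eq:red}
 \op{\W_QB}\approx\av{W^{1/p}B}_{p,Q},\qquad\op{B\V_Q^{-1}}\approx\av{BW^{-1/p}}_{p',Q}.
\end{equation}
Hence $W\in A_p$ if and only if all the $\V_Q$ exist and $\sup_Q\op{\W_Q\V_Q^{-1}}^p$ is finite, and then this supremum is comparable to $[W]_{A_p}$. By \eqref{eq:minmax} and \eqref{eq:red},
\begin{equation}\label{eq:eig}
 \av{\lambda_i}_Q^{1/p}\lesssim\alpha_i(\W_Q),\qquad\av{\lambda_i^{-1/p}}_{p',Q}\lesssim\alpha_i(\V_Q)^{-1}.
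\end{equation}

\begin{lemma}\label{lem:Ap}
Let $W\in A_p$ and $\phi_Q=\op{W^{1/p}\W_Q^{-1}}\chi_Q$. Then $[\lambda_i]_{A_p}\lesssim[W]_{A_p}$ for every $i$. There is also $c>0$, independent of $W$, such that
\begin{equation}\label{eq:RH}
 \av{\phi_Q}_{p(1+\eta),Q}\lesssim1\qquad\text{for }0\le\eta\le c/[W]_{A_p}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:eig} and \eqref{eq:minmax}. For $e\ne0$, the scalar weight $w_e=|W^{1/p}e|^p$ satisfies $[w_e]_{A_p}\le[W]_{A_p}$ by the definition. On $Q$ the function $\phi_Q^p$ is comparable to a sum of $n$ such weights, each with average $\approx1$. So \eqref{eq:RH} follows from the sharp reverse H\"older inequality \cite{HPR}.
\end{proof}

A family $\Sp$ of cubes from one dyadic grid is \emph{sparse} if there are disjoint sets $E_Q\subset Q$ with $|E_Q|\ge c_d|Q|$. Part (i) below is an immediate consequence of the convex body domination of Nazarov, Petermichl, Treil and Volberg~\cite{NPTV}, in the form given in \cite[Section~2]{CIMPR}. Part (ii) is a form of \cite[Theorem~C]{N}; see also \cite[Lemma~3.1]{CIMPR}.

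\begin{lemma}\label{lem:sparse}
{\rm(i)} For a CZO $T$ and bounded $f$ of compact support there are sparse families $\Sp_1,\dots,\Sp_{3^d}$ such that, for a.e.\ $x$ and every matrix $B$,
\[
 |B\,Tf(x)|\lesssim\sum_j\sum_{Q\in\Sp_j}\av{|Bf|}_Q\chi_Q(x).
\]

{\rm(ii)} For $f\in L^1_{\rm loc}$ and a finite subset $\mathcal F$ of a dyadic grid there is a sparse family $\Sp\subset\mathcal F$ such that, for every $x$ and $B$,
\[
 \sup_{Q\in\mathcal F}\av{|Bf|}_Q\chi_Q(x)\lesssim\sup_{Q\in\Sp}\av{|Bf|}_Q\chi_Q(x).
\]
\end{lemma}

\begin{proof}[Proof of {\rm(ii)}]
Choose $A_Q\ge0$ with $|A_Qz|\approx\av{|f\cdot z|}_Q$, so that $\av{|Bf|}_Q\approx\op{BA_Q}$. If $A_Q^+$ is the pseudo-inverse, then $f=A_QA_Q^+f$ a.e.\ on $Q$ and $\av{|A_Q^+f|}_Q\lesssim1$. Select the maximal cubes of $\mathcal F$. Inside each selected $Q$ select the maximal $R\in\mathcal F$ with $\av{|A_Q^+f|}_R>2\av{|A_Q^+f|}_Q$; these cover at most half of $Q$. If $R\in\mathcal F$ and $Q$ is the smallest selected cube containing it, then
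$\av{|Bf|}_R\le\op{BA_Q}\av{|A_Q^+f|}_R\lesssim\av{|Bf|}_Q$.
\end{proof}

Every cube lies in a cube of comparable size from one of $3^d$ dyadic grids \cite{LN}. By Lemma~\ref{lem:sparse} and monotone convergence, weak-type estimates for $|B(x)Tf(x)|$ and $M^Bf(x)$ therefore follow from uniform estimates for the sum and the supremum, respectively, of $\av{|B(x)f|}_Q\chi_Q(x)$ over finite sparse families.

Two scalar lemmas will handle these. Recall the Fujii-Wilson constant $[\mu]_{A_\infty}=\sup_Q\mu(Q)^{-1}\int_QM(\mu\chi_Q)$, which satisfies $[\mu]_{A_\infty}\lesssim[\mu]_{A_p}$ \cite{HPR}.

\begin{lemma}\label{lem:pack}
Let $\mu\in A_\infty$, $h\ge0$ and $t>0$. If $\Sp$ is a finite sparse family and $t<h(Q)/\mu(Q)\le2t$ for all $Q\in\Sp$, then $\sum_{Q\in\Sp}h(Q)\lesssim[\mu]_{A_\infty}\|h\|_{L^1}$.
\end{lemma}

\begin{proof}
For each maximal $R\in\Sp$,
\[
 \sum_{Q\subset R}h(Q)\lesssim t\sum_{Q\subset R}\av\mu_Q|E_Q|\le t[\mu]_{A_\infty}\mu(R)\le[\mu]_{A_\infty}h(R).\qedhere
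\]
\end{proof}

The next lemma is the duality argument of \cite[Section~3]{CIMPR}, with its constant recorded.

\begin{lemma}\label{lem:sum}
Let $\Sp$ be sparse, $q>1$ and $0<\delta\le1$. Let $c_Q\ge0$, and let $\psi_Q\ge0$ be supported on $Q$ with $\av{\psi_Q}_{q(1+\delta),Q}\le1$. Then
\[
 \int\Big(\sum_{Q\in\Sp}c_Q\psi_Q\Big)^q\le(C_dq/\delta)^{q-1}\sum_{Q\in\Sp}c_Q^q|Q| .
\]
\end{lemma}

\begin{proof}
Let $r=(q(1+\delta))'$ and $\rho=q'/r$. Then $1/\rho'=r\delta/(q(1+\delta))\ge\delta/(2q)$. For $g\ge0$ with $\|g\|_{L^{q'}}=1$, H\"older's inequality gives
\[
 \sum_Qc_Q\int\psi_Qg\le\sum_Qc_Q\av g_{r,Q}|Q|\le\Big(\sum_Qc_Q^q|Q|\Big)^{1/q}\Big(\sum_Q\av{g^r}_Q^\rho|Q|\Big)^{1/q'}.
\]
The dyadic maximal operator has norm at most $\rho'$ on $L^\rho$. So the last sum is at most $c_d^{-1}(\rho')^\rho\le3c_d^{-1}\rho'$.
\end{proof}

\section{Proofs of Theorems \ref{thm:char} and \ref{thm:upper}}\label{sec:main}

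We first prove a mixed inequality in which the measure is unrelated to $W$. For $\mu=1$ it gives the multiplier bounds $[W]_{A_p}^{2/p}$ and $[W]_{A_p}^{1+1/p}$ of \cite{CIMPR,LLOR2,CS}.

\begin{proposition}\label{prop:mixed}
Let $W\in A_p$, let $\mu$ be a scalar $A_p$ weight, and put $N=\max\{[W]_{A_p},[\mu]_{A_p}\}$. Then
\begin{align*}
 \|\mu^{-1/p}M^{W^{1/p}}f\|_{L^{p,\infty}(\mu)}&\lesssim N^{2/p}[\mu]_{A_\infty}^{1/p}\|f\|_{L^p(W)},\\
 \big\|\mu^{-1/p}|W^{1/p}Tf|\big\|_{L^{p,\infty}(\mu)}&\lesssim N^{1+1/p}[\mu]_{A_\infty}^{1/p}\|f\|_{L^p(W)} .
\end{align*}
\end{proposition}

\begin{proof}
Let $h=|W^{1/p}f|^p$. For $x\in Q$, H\"older's inequality and \eqref{eq:red} give
\[
 \av{|W^{1/p}(x)f|}_Q\le\phi_Q(x)\av{\W_QW^{-1/p}}_{p',Q}\av h_Q^{1/p}\lesssim N^{1/p}\phi_Q(x)\av h_Q^{1/p}.
\]
Fix a finite sparse family $\Sp$. Let $G_\infty$ be the supremum, and $G_1$ the sum, of $\av h_Q^{1/p}\phi_Q$ over $Q\in\Sp$. By homogeneity in $h$ it is enough to prove
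\begin{equation}\label{eq:goal}
 \mu(\{G_\infty^p>\mu\})\lesssim N[\mu]_{A_\infty}\|h\|_{L^1},\qquad
 \mu(\{G_1^p>\mu\})\lesssim N^p[\mu]_{A_\infty}\|h\|_{L^1}.
\end{equation}
The union of the cubes of $\Sp$ with $h(Q)>\mu(Q)$ has $\mu$-measure at most $\|h\|_{L^1}$. We discard these cubes, so that $h(Q)\le\mu(Q)$ for all $Q\in\Sp$.

Let $\delta=c'/N$, with $c'$ small, and $q=p(1+\delta)$. Put
\[
 \psi_Q=\phi_Q\,(\av\mu_Q/\mu)^{\delta/q},\qquad c_Q=\av h_Q^{1/p}\av\mu_Q^{-\delta/q}.
\]
Define $r\in(1,\infty]$ by $1/r=(p-1)\delta(1+\delta)$. By H\"older's inequality with exponents $r'$ and $r$,
\begin{equation}\label{eq:psi}
 \av{\psi_Q^{q(1+\delta)}}_Q\le\av{\phi_Q^{p(1+\delta)^2}}_{r',Q}\,[\mu]_{A_p}^{\delta(1+\delta)}\lesssim1 .
\end{equation}
Here we used \eqref{eq:RH}, which applies because $(1+\delta)^2r'\le1+c/N$ when $c'$ is small. Next, group the cubes according to the dyadic size of $h(Q)/\mu(Q)$. Lemma~\ref{lem:pack} gives
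\[
 \sum_Qc_Q^q|Q|=\sum_Qh(Q)\Big(\frac{h(Q)}{\mu(Q)}\Big)^\delta
 \lesssim[\mu]_{A_\infty}\|h\|_{L^1}\sum_{l\ge0}2^{-l\delta}\lesssim N[\mu]_{A_\infty}\|h\|_{L^1}.
\]
For $G=G_1$ or $G_\infty$ we have $\mu(\{G^p>\mu\})\le\int(G\mu^{-\delta/q})^q$, and $G\mu^{-\delta/q}$ is the sum or the supremum of the functions $c_Q\psi_Q$. For the supremum, the integral is at most $\sum_Qc_Q^q\int\psi_Q^q\lesssim\sum_Qc_Q^q|Q|$. For the sum, Lemma~\ref{lem:sum} gives the additional factor $N^{q-1}\lesssim N^{p-1}$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By \eqref{eq:flag},
\[
 |\Pi_iTf|\le\lambda_i^{-1/p}|W^{1/p}Tf|,\qquad M^{\Pi_i}f\le\lambda_i^{-1/p}M^{W^{1/p}}f .
\]
Apply Proposition~\ref{prop:mixed} with $\mu=\lambda_i$, and use Lemmas~\ref{lem:dist} and~\ref{lem:Ap}. We obtain the exponents $\frac3p$ for $M$ and $1+\frac2p=\frac3p+\frac1{p'}$ for $T$. If $p>1$, the exponents $\frac1{p-1}$ and $\frac1{p-1}+\frac1{p'}$ follow from $L^{p,p}\subset L^{p,\infty}$ and the strong-type bounds quoted in the introduction.
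\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Theorem~\ref{thm:upper} shows that (a) implies (b) and (c), and (c) implies (d). Assume (b) or (d). In this proof, constants may depend on the norm in that hypothesis.

When $n=1$, necessity is immediate, because a constant function on a cube has equal weak and strong norms. This is false for a constant vector, since the eigenvectors of $W$ move. We first control the eigenvalues, and then the eigenvectors.

\smallskip
\emph{Step 1: averages.} Let $Q$ be a cube of side $\ell$, and let $Q'$ be its translate by $\pm4\ell$ in the $j$-th coordinate direction. We claim that for bounded $f$ supported in $Q$,
\begin{equation}\label{eq:avg}
 \|\av f_Q\chi_{Q'}\|_{L^{p,\infty}(W)}\lesssim\|f\|_{L^p(W)} .
\end{equation}
Under (b) this holds because $Q\cup Q'$ lies in a cube of side $5\ell$. Under (d) we use a device of Janson~\cite{J}. Let $K$ be the kernel of $R_j$. For $x\in Q'$ and $y\in Q$, the point $(x-y)/\ell$ lies in a fixed cube near which $1/K$ is smooth. Expanding a smooth periodic extension of $1/K$ in a Fourier series, we get
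\[
 |Q|^{-1}=K(x-y)\sum_{k\in\mathbb Z^d}a_k\,\omega_k(x)\overline{\omega_k(y)},
\]
where $|\omega_k|=1$, and the $a_k$ decay rapidly and do not depend on $Q$. Hence $\av f_Q=\sum_ka_k\omega_kR_j(\overline{\omega_k}f)$ on $Q'$. Let $\epsilon_k=c(1+|k|)^{-d-1}$ have sum $1$. Then
\[
 d_W(\av f_Q\chi_{Q'},t)\le\sum_kd_W\big(a_kR_j(\overline{\omega_k}f),\epsilon_kt\big)\lesssim t^{-p}\|f\|_{L^p(W)}^p\sum_k(|a_k|/\epsilon_k)^p,
\]
which proves \eqref{eq:avg}.

\smallskip
\emph{Step 2: eigenvalues.} Consider the seminorm
\[
 \rho_Q(e)=\inf\{\av{W^{1/p}f}_{p,Q}:f\in L^\infty(Q),\ \av f_Q=e\}.
\]
By \eqref{eq:avg} and \eqref{eq:dist},
\begin{equation}\label{eq:test}
 t^p\lambda_i(\{x\in Q':|\Pi_i(x)e|>t\})\lesssim|Q|\rho_Q(e)^p .
\end{equation}
Taking $i=1$ shows that $\rho_Q$ is a norm. By $L^p$ duality its dual norm is $z\mapsto\av{W^{-1/p}z}_{p',Q}$. This is therefore finite, $\V_Q$ exists, and $\rho_Q(e)\approx|\V_Qe|$.

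Let $z_1,\dots,z_i$ be orthonormal eigenvectors of $\V_Q$ for its $i$ smallest eigenvalues. Their span meets the range of $\Pi_i(x)$ nontrivially, since that range has dimension $n-i+1$. So $\max_{k\le i}|\Pi_i(x)z_k|\ge n^{-1/2}$ for a.e.\ $x$. Apply \eqref{eq:test} to each $z_k$, then \eqref{eq:eig} and H\"older's inequality:
\[
 \av{\lambda_i}_{Q'}^{1/p}\lesssim\alpha_i(\V_Q)\lesssim\av{\lambda_i^{-1/p}}_{p',Q}^{-1}\le\av{\lambda_i}_Q^{1/p}.
\]
We may exchange $Q$ and $Q'$, so all four quantities are comparable. Thus
\begin{equation}\label{eq:step2}
 \lambda_i\in A_p\quad\text{and}\quad\alpha_i(\V_Q)^p\approx\av{\lambda_i}_Q\qquad\text{for all $i$ and $Q$.}
\end{equation}

\smallskip
\emph{Step 3: a stopping time.} For a cube $R$ let $g_R=\op{\V_RW^{-1/p}}$, so that $\av{g_R}_{p',R}\lesssim1$. Call children of $R$ its maximal dyadic subcubes $R'$ for which
\[
 \av{g_R}_{p',R'}>\Lambda\quad\text{or}\quad\av{\lambda_i}_{R'}>\Lambda\av{\lambda_i}_R\ \text{ for some }i .
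\]
For large $\Lambda$ their total measure is $\lesssim|R|/\Lambda$. (If $p=1$, the first alternative does not occur.) Since $\lambda_i\in A_\infty$, we can fix $\Lambda$, independent of $R$, so that
\begin{equation}\label{eq:half}
 \sum_{R'}\lambda_i(R')\le\tfrac12\lambda_i(R),\qquad i=1,\dots,n .
\end{equation}
By maximality, \eqref{eq:red} and \eqref{eq:step2}, the matrix $X=\V_R\V_{R'}^{-1}$ satisfies $\op X\lesssim1$ and $\det X\gtrsim1$. By Lebesgue differentiation, so does $X=\V_RW^{-1/p}(x)$ for a.e.\ $x\in R$ outside the children. Since $\op{X^{-1}}\le\op X^{n-1}/|\det X|$, we conclude that for all $z\in\C^n$,
\begin{equation}\label{eq:jump}
 |\V_{R'}z|\lesssim|\V_Rz|,\qquad|W^{1/p}(x)z|\lesssim|\V_Rz|\quad\text{for a.e. }x\in R\setminus\textstyle\bigcup R' .
\end{equation}

\smallskip
\emph{Step 4: eigenvectors.} Iterating \eqref{eq:jump} directly would lose a large constant in each generation. The loss, however, has a triangular form. Fix $e$, and put
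\[
 \Pi_i^R=\Pi_i(\V_R),\qquad m_i(R)=\lambda_i(R)^{1/p}|\Pi_i^Re| .
\]
By \eqref{eq:flag} and \eqref{eq:step2}, $|R|^{1/p}|\V_Re|\approx\sum_im_i(R)$. Let $R'$ be a child of $R$ and $z=e-\Pi_i^Re$. Then $|\Pi_i^{R'}e|\le|\Pi_i^Re|+|\Pi_i^{R'}z|$, and
\[
 \alpha_i(\V_{R'})|\Pi_i^{R'}z|\le|\V_{R'}z|\lesssim|\V_Rz|\le\sum_{l<i}\alpha_l(\V_R)|\Pi_l^Re| .
\]
With \eqref{eq:step2} this gives
\[
 m_i(R')\le\Big(\frac{\lambda_i(R')}{\lambda_i(R)}\Big)^{1/p}m_i(R)+C\Big(\frac{|R'|}{|R|}\Big)^{1/p}\sum_{l<i}m_l(R).
\]
Fix $Q$. Let $\mathcal G_0=\{Q\}$, let $\mathcal G_{k+1}$ consist of the children of the cubes in $\mathcal G_k$, and put $a_i(k)=(\sum_{R\in\mathcal G_k}m_i(R)^p)^{1/p}$. By Minkowski's inequality and \eqref{eq:half},
\[
 a_i(k+1)\le2^{-1/p}a_i(k)+C\sum_{l<i}a_l(k).
\]
The matrix of this recursion is nonnegative and triangular, with spectral radius $2^{-1/p}$. Its powers are summable, so $\sum_{k,i}a_i(k)\lesssim\sum_ia_i(0)$. By \eqref{eq:half}, almost every point lies in only finitely many generations. Hence \eqref{eq:jump} yields
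\[
 \int_Q|W^{1/p}e|^p\lesssim\sum_k\sum_{R\in\mathcal G_k}|R||\V_Re|^p\lesssim\sum_{k,i}a_i(k)^p\lesssim|Q||\V_Qe|^p .
\]
So $\op{\W_Q\V_Q^{-1}}\lesssim1$ uniformly in $Q$, which is (a).
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

The following lemma adjoins a large eigenvalue and tilts its eigenvector, without changing the norm by more than a constant.

\begin{lemma}\label{lem:tilt}
Let $B$ be an invertible $m\times m$ matrix function, let $a\ge2\op B$ be a scalar function, and let $\xi\in\C^m$ be a unit vector. There is a positive definite matrix function $W$ of size $m+1$, with simple largest eigenvalue $a^p$, such that for all $e'\in\C^m$ and $e''\in\C$,
\begin{equation}\label{eq:tilt}
 |W^{1/p}(e',e'')|\approx|Be'|+a|e''|,\qquad|\Pi_{m+1}(e',0)|=a^{-1}|Be'\cdot\xi| .
\end{equation}
In particular, $\op{W^{1/p}(x)W^{-1/p}(y)}\lesssim\op{B(x)B^{-1}(y)}+a(x)/a(y)$.
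\end{lemma}

\begin{proof}
Choose $c\in[\frac12,1]$ so that $\zeta=(B^*\xi/a,c)$ is a unit vector. For $e=(e',e'')$ let $\tilde e=e'-(e\cdot\zeta)B^*\xi/a$ be the first $m$ coordinates of the projection of $e$ onto $\zeta^\perp$. Define $W$ by
\[
 |W^{1/p}e|^2=a^2|e\cdot\zeta|^2+|B\tilde e|^2 .
\]
The second quadratic form vanishes on $\zeta$ and is at most $a^2|e|^2/4$. So $\zeta$ spans the top eigenspace of $W^{1/p}$, and the eigenvalue is $a$. Now \eqref{eq:tilt} follows from $a\,e\cdot\zeta=Be'\cdot\xi+ace''$ and $|B\tilde e-Be'|\le a|e\cdot\zeta|$.
\end{proof}

We combine this with two known devices. One is a local bump that concentrates a weight at a single height, as in Lerner, Li, Ombrosi and Rivera-R\'{\i}os~\cite{LLOR1,LLOR2}. The other is a triangular weight built from a monotone function on a Cantor set, which leads to a commutator with positive kernel, as in Bu, Yang and Yuan~\cite{BYY1,BYY2}.

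By Theorem~\ref{thm:upper}, only the lower bounds remain. It is enough to find, for each large integer $N$, weights with $[W]_{A_p}\lesssim N$ that attain them. We may use the smallest $n$ in the statement, since we can add an identity block to $W$.

\smallskip
\emph{The construction.} Let
\[
 L=N^2,\qquad D=N^{p'-1},\qquad\gamma=1-1/D,
\]
with $D=\infty$ and $\gamma=1$ if $p=1$. Assume $N\ge10$ and $\gamma\ge0.9$. Let $\I_0=\{[0,1)\}$. Divide each $I\in\I_k$, $k<L$, into eight equal intervals $I^1,\dots,I^8$, numbered from left to right. The children $I^2$ and $I^4$ of all these $I$ form $\I_{k+1}$. The \emph{level} of $x$ is the largest $k\le L$ with $x\in\bigcup\I_k$; points outside $[0,1)$ have level $0$. In $I\in\I_k$, the points of level $l$ have proportion $\frac344^{k-l}$ for $k\le l<L$, and $4^{k-L}$ for $l=L$. Put
\[
 u_k=4^k(4\gamma)^{-kp},\qquad\mu_k=4^k2^{-k/N},\qquad
 \theta_k=\Big(\frac{u_k}{N\mu_k}\Big)^{1/p}=N^{-1/p}(4\gamma)^{-k}2^{k/(Np)} .
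\]
At points of level $k$ define
\[
 \mu=\mu_k,\qquad
 u=\begin{cases}u_k,&k<L,\\u_L/N,&k=L,\end{cases}\qquad
 f=\begin{cases}\frac43(1-\gamma)(4\gamma)^k\chi_{[0,1)},&k<L,\\(4\gamma)^L,&k=L.\end{cases}
\]
Summing over the levels, and using $D^p=ND$ when $p>1$, we find
\begin{equation}\label{eq:f}
 \av f_I=(4\gamma)^k\quad(I\in\I_k),\qquad\int f^pu\lesssim\frac1N\Big(1+\frac LD\Big).
\end{equation}
Let $\theta$ be a nondecreasing step function with a jump of size $\theta_k$ at the midpoint of $I^3$ for each $I\in\I_k$, $k<L$, and with no other jumps.

For $I\in\I_k$, $k<L$, let $b_k=2^{(L-k)/N}\le2^N$. Let $x_I$ be the center of $I^6$, and let $J_I$ be the interval with center $x_I$ and length $|I^6|/b_k$. Define
\[
 \beta_I=b_k\ \text{ on }J_I,\qquad\beta_I(x)=\max\Big\{1,\frac{|I^6|}{N|x-x_I|}\Big\}\ \text{ off }J_I .
\]
This function is nonincreasing in $|x-x_I|$, equals $1$ off $I^6$, and has $\av{\beta_I}_{I^6}\le2+\frac2N\log b_k\le4$. Hence
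\[
 M\beta_I(x)\lesssim\min\{b_k,1+|I^6|/|x-x_I|\}\lesssim N\beta_I(x),
\]
that is, $[\beta_I]_{A_1}\lesssim N$. Put $\beta=\prod_I\beta_I$. The intervals $I^6$ are disjoint, and $u$, $\mu$, $f$ are constant on each of them.

Finally, let
\[
 B_1=(u\beta)^{1/p},\qquad
 B_2=\begin{pmatrix}u^{1/p}&0\\-(\mu\beta)^{1/p}\theta&(\mu\beta)^{1/p}\end{pmatrix},\qquad a=(\Lambda\mu)^{1/p}.
\]
The $B_j$ are bounded and $\mu\ge1$, so we can choose the constant $\Lambda$ with $a\ge2\op{B_j}$ for $j=1,2$. Lemma~\ref{lem:tilt}, with $\xi=1$ and $\xi=(0,1)$ respectively, gives a $2\times2$ weight $W_1$ and a $3\times3$ weight $W_2$.

\smallskip
\emph{The $A_p$ constants.} The off-diagonal entry of $B_2(x)B_2^{-1}(y)$ is
\[
 (\mu\beta)^{1/p}(x)\,(\theta(y)-\theta(x))\,u^{-1/p}(y).
\]
So to prove $[W_j]_{A_p}\lesssim N$ it is enough to show, for every interval $Q$, that the $A_p$ products over $Q$ of $u$, $u\beta$, $\mu$ and $\mu\beta$ are $\lesssim N$, and that
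\[
 (\osc_Q\theta)^p\av{\mu\beta}_Q\av{u^{-1/p}}_{p',Q}^p\lesssim N .
\]
Since $\beta\ge1$, all five bounds hold if for some $k$
\begin{equation}\label{eq:type}
\begin{gathered}
 \av{u\beta}_Q\lesssim u_k,\qquad\av{u^{-1/p}}_{p',Q}^p\lesssim N/u_k,\\
 \av{\mu\beta}_Q\lesssim N\mu_k,\qquad\inf_Q\mu\ge\mu_k,\qquad\osc_Q\theta\lesssim\theta_k .
\end{gathered}
\end{equation}
First let $Q=I\in\I_k$. Then $\mu\ge\mu_k$ on $I$, and
\[
 \av{u\beta}_I\le4u_k\sum_{l\ge0}(4\gamma)^{-lp}\lesssim u_k,\qquad
 \av{\mu\beta}_I\le4\mu_k\sum_{l\ge0}2^{-l/N}\lesssim N\mu_k .
\]
Also $\osc_I\theta\le\sum_{l\ge0}2^l\theta_{k+l}\le3\theta_k$. If $p=1$, then $u_k=1$ and $u\ge1/N$. If $p>1$, then $u_l^{1-p'}=4^l\gamma^{lp'}$, so
\[
 \av{u^{1-p'}}_I\le u_k^{1-p'}\Big(\sum_{l\ge0}\gamma^{lp'}+D\Big)\le2Du_k^{1-p'},
\]
and $D^{p-1}=N$. Thus \eqref{eq:type} holds for $I$.

For a general $Q$, let $I\in\I_k$ be the smallest interval of the construction containing $Q$; if there is none, take $I=[0,1)$ and $k=0$. If $k=L$, all our functions are constant on $Q$. Otherwise there are three cases.
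\begin{itemize}
\item If $|Q|\ge|I|/64$, then \eqref{eq:type} passes from $I$ to $Q$. Here we use that $u=\mu=\beta=1$ off $[0,1)$.
\item If $|Q|<|I|/64$ and $Q$ meets $I^6$, then $u$, $\mu$, $\theta$ are constant on $Q$ and $\beta=\beta_I$ there. The five bounds follow from $[\beta_I]_{A_1}\lesssim N$.
\item If $|Q|<|I|/64$ and $Q$ misses $I^6$, then $Q$ can meet a child of $I$ only in the first or last eighth of that child. So on $Q$ we have $\beta=1$ and the level is $k$ or $k+1$, and \eqref{eq:type} holds again.
\end{itemize}

\smallskip
\emph{The lower bounds.} The largest eigenvalue of both weights is $\Lambda\mu$. For each $k<L$,
\begin{equation}\label{eq:mass}
 \sum_{I\in\I_k}\Lambda\mu(J_I)=\Lambda\mu_k\,2^k8^{-k-1}b_k^{-1}=\tfrac18\Lambda2^{-N}.
\end{equation}
For $W_1$ take $F=(f,0)$. Then $\|F\|_{L^p(W_1)}^p\approx\int f^pu\beta\le4\int f^pu$. For $x\in J_I$, $I\in\I_k$, \eqref{eq:tilt} and \eqref{eq:f} give
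\[
 \av{|\Pi_2(x)F|}_I^p=\frac{u_kb_k}{\Lambda\mu_k}\av f_I^p=\frac{2^N}\Lambda ,
\]
which does not depend on $k$. By Lemma~\ref{lem:dist} and \eqref{eq:mass}, $\|MF\|_{L^{p,\infty}(W_1)}^p\ge L/8$. Therefore
\begin{equation}\label{eq:ratio}
 \frac{\|MF\|_{L^{p,\infty}(W_1)}^p}{\|F\|_{L^p(W_1)}^p}\gtrsim\frac{NL}{1+L/D}\approx\min\{N^3,N^{p'}\}=N^{p\kappa_p}.
\end{equation}

If $p=1$, the same $W_1$ and $F$ serve for $H$. In that case $f$ lives on level $L$. For $x\in I^6$, $I\in\I_k$, the mass $f(I)=2^{-k}$ lies to the left of $x$ at distance at most $\frac58|I|$. The remaining mass lies in one interval of each $\I_l$, $1\le l\le k$, which has mass $2^{-l}$ and is at distance at least $8^{-l}$ from $x$. So
\[
 \pi|Hf(x)|\ge\big(\tfrac85-\tfrac43\big)4^k=\tfrac4{15}\av f_I ,
\]
and \eqref{eq:ratio} holds with $H$ in place of $M$.

For general $p$ use $W_2$ and $F=(f,\theta f,0)$. By \eqref{eq:tilt}, $\|F\|_{L^p(W_2)}^p\approx\int f^pu$ and
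\[
 |\Pi_3(x)HF(x)|=\Big(\frac{\beta(x)}\Lambda\Big)^{1/p}\frac1\pi\int\frac{\theta(x)-\theta(y)}{x-y}f(y)\,dy ,
\]
where the integrand is nonnegative. Let $x\in J_I$, with $I\in\I_k$ and $N\le k<L$. For each $l<k$, the ancestor of $I$ in $\I_l$ has one child that does not contain $x$. This child has $f$-mass $(\gamma/2)^{l+1}$, lies within distance $8^{-l}$ of $x$, and is separated from $x$ by a jump of size $\theta_l$. These children are disjoint, so the integral is at least
\[
 \sum_{l<k}\theta_l8^l(\gamma/2)^{l+1}=\frac\gamma2N^{-1/p}\sum_{l<k}2^{l/(Np)}\gtrsim N^{1/p'}2^{k/(Np)} .
\]
Hence $|\Pi_3HF|^p\gtrsim N^{p-1}2^N/\Lambda$ on all these $J_I$, and \eqref{eq:mass} gives
\[
 \|HF\|_{L^{p,\infty}(W_2)}^p\gtrsim N^{p-1}(L-N).
\]
As in \eqref{eq:ratio}, the norm of $H$ is $\gtrsim N^{\kappa_p+1/p'}$. \qed

\section{Proof of Theorem \ref{thm:sawyer}}\label{sec:sawyer}

The weight $vW$ has eigenvalues $v\lambda_i$ and the same projections $\Pi_i$ as $W$. These eigenvalues need not be Muckenhoupt weights, so Proposition~\ref{prop:mixed} does not apply. Instead we split $f$ according to the size of the eigenvalues. We then slice the sparse family, in the spirit of \cite{CR} and \cite[Section~4]{CIMPR}.

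\begin{proof}[Proof of {\rm(a)}]
Here constants may depend on $W$, $\varepsilon$ and $v$. Rename $fv$ as $f$, fix $i$, and put $\nu=v\lambda_i$. By Lemma~\ref{lem:dist}, we must bound the $L^{1,\infty}(\nu)$ norms of $\lambda_i|\Pi_iTf|/\nu$ and $\lambda_iM^{\Pi_i}f/\nu$ by a multiple of $\|f\|_{L^1(W)}$.

Let $U=W^{1+\varepsilon}$, and let $\phi_Q$ be the function of Lemma~\ref{lem:Ap} for $U$ and $p=1$. For a.e.\ $x,y\in Q$ the $A_1$ condition gives $\phi_Q(x)\gtrsim1$ and $\op{U(x)U^{-1}(y)}\lesssim\phi_Q(x)$. Let $k(Q)$ be the integer with $2^{k(Q)}\le\essinf_Q\lambda_i<2^{k(Q)+1}$. By \eqref{eq:minmax},
\begin{equation}\label{eq:kQ}
 2^{k(Q)}\le\lambda_i\lesssim2^{k(Q)}\phi_Q\qquad\text{a.e.\ on }Q .
\end{equation}
For each eigenvector $\xi_j(y)$ we have $|\Pi_i(x)\xi_j(y)|\le1$, and also
\[
 \lambda_i(x)^{1+\varepsilon}|\Pi_i(x)\xi_j(y)|\le|U(x)\xi_j(y)|\lesssim\phi_Q(x)\lambda_j(y)^{1+\varepsilon}.
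\]
Together with \eqref{eq:kQ}, these give $\lambda_i(x)|\Pi_i(x)f(y)|\lesssim\phi_Q(x)h_{k(Q)}(y)$, where
\[
 h_k=\sum_j\min\{2^k,2^{-k\varepsilon}\lambda_j^{1+\varepsilon}\}\,|f_j| .
\]
Because $\varepsilon>0$, we have $\sum_{k\in\mathbb Z}h_k\lesssim\sum_j\lambda_j|f_j|\lesssim|Wf|$.

Fix a finite sparse family $\Sp$ and put
\[
 \tau_Q=\av{h_{k(Q)}}_Q,\qquad\Gamma=\sum_{Q\in\Sp}\tau_Q\phi_Q .
\]
By Lemma~\ref{lem:sparse} it is enough to prove $t\,\nu(\{\Gamma>t\nu\})\lesssim\|f\|_{L^1(W)}$ for all $\Sp$, $f$ and $t$. This follows from
\begin{equation}\label{eq:band}
 \int_E\Gamma\lesssim\|f\|_{L^1(W)},\qquad E=\{\nu<\Gamma\le2\nu\}.
\end{equation}
Indeed $\nu(E)\le\int_E\Gamma$, so we can apply \eqref{eq:band} to $f/(2^mt)$ and sum over $m\ge0$.

For $l\in\mathbb Z$ let $\Sp_l$ consist of the $Q\in\Sp$ with $2^l<\tau_Q/(2^{k(Q)}\av v_Q)\le2^{l+1}$. Apply Lemma~\ref{lem:pack}, with $\mu=v$ and $h=h_k$, to the cubes of $\Sp_l$ with $k(Q)=k$, and sum over $k$. We get, uniformly in $l$,
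\begin{equation}\label{eq:slice}
 \sum_{Q\in\Sp_l}\tau_Q|Q|\lesssim\sum_k\|h_k\|_{L^1}\lesssim\|f\|_{L^1(W)} .
\end{equation}
Write $\Gamma=\Gamma_++\Gamma_-$, where $\Gamma_+$ collects the terms with $l\ge0$. At each point of $E$, either $\Gamma\le2\Gamma_+$ or $\nu<\Gamma<2\Gamma_-$. So for $0<\delta\le1$ and $q=1+\delta$,
\[
 \int_E\Gamma\le2\int_E\Gamma_++4\int\Gamma_-^q\,\nu^{-\delta}.
\]

If $Q\in\Sp_l$, then on $E\cap Q$ we have, by \eqref{eq:kQ},
\[
 2^l2^{k(Q)}\av v_Q\phi_Q\le\Gamma\le2v\lambda_i\lesssim v\,2^{k(Q)}\phi_Q .
\]
Thus $v\gtrsim2^l\av v_Q$ there, and $|E\cap Q|\lesssim2^{-l}|Q|$. By \eqref{eq:RH} and H\"older's inequality, $\int_E\phi_Q\lesssim2^{-l\sigma}|Q|$ for some $\sigma>0$. Summing over $l\ge0$ with \eqref{eq:slice} gives $\int_E\Gamma_+\lesssim\|f\|_{L^1(W)}$.

For the other term, note that $\nu\ge2^{k(Q)}v$ on $Q$. Hence $\Gamma_-\nu^{-\delta/q}\le\sum_{l<0}\sum_{Q\in\Sp_l}c_Q\psi_Q$, where
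\[
 \psi_Q=\phi_Q\,(\av v_Q/v)^{\delta/q},\qquad c_Q=\tau_Q\,(2^{k(Q)}\av v_Q)^{-\delta/q}.
\]
Since $v\in A_s$ for some $s<\infty$, H\"older's inequality and \eqref{eq:RH} show, as in \eqref{eq:psi}, that $\av{\psi_Q}_{q(1+\delta),Q}\lesssim1$ once $\delta$ is small enough. By Lemma~\ref{lem:sum} and \eqref{eq:slice},
\[
 \int\Gamma_-^q\,\nu^{-\delta}\lesssim\sum_{l<0}2^{l\delta}\sum_{Q\in\Sp_l}\tau_Q|Q|\lesssim\|f\|_{L^1(W)} .
\]
This proves \eqref{eq:band}.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
We arrange for the largest eigenvalue of $vW$ to be a multiple of $|x|^{-1}$ near the origin. This is the critical weight in the scalar theory; compare \cite{OP}. Let $v=|x|^{-1/2}$ and $a=2\max\{1,|x|^{-1/2}\}$; both are $A_1$ weights. Lemma~\ref{lem:tilt}, with $p=m=1$ and $B=\xi=1$, gives a $2\times2$ weight $W\in A_1$. For $0<r<1$ let
\[
 g=r^{-1}\chi_{(0,r)},\qquad f=(g/v,0).
\]
Then $\|f\|_{L^1(vW)}\approx1$. For $r<x<1$ we have $\pi Hg(x)\ge1/x$, $Mg(x)\ge1/x$ and $a(x)v(x)=2/x$. By \eqref{eq:tilt}, both $v^{-1}|\Pi_2H(fv)|$ and $v^{-1}M^{\Pi_2}(fv)$ are at least $1/(2\pi)$ on $(r,1)$. By Lemma~\ref{lem:dist}, the left side of \eqref{eq:sawyer} is at least
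\[
 \frac1{2\pi}\int_r^1av\,dx=\frac1\pi\log\frac1r ,
\]
which is unbounded as $r\to0$.
\end{proof}

\end{document}
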